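\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\M{{\mathcal M}}
\newcommand\V{{\mathcal V}}
\newcommand\W{{\mathcal W}}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Double quadrature domains]
{Szeg\H o coordinates, linear algebra, and the density of double
quadrature domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bell, Gustafsson, and Sylvan
that every smoothly bounded finitely connected planar domain is
carried onto a double quadrature domain by a conformal map which is
$C^\infty$ close to the identity. The problem amounts to finitely many
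quadratic equations on the Szeg\H o span. We choose approximations to
the constant $1$ that are mutually orthogonal for these equations,
which then become linear in the squares of the unknowns. The proof
does not use the Schottky double, Mergelyan's theorem, or the implicit
function theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

On the unit disc, the mean of a holomorphic function is its value at
the center, whether the mean is taken with respect to area or to
boundary arc length. Bell, Gustafsson, and Sylvan \cite{BGS} discovered
that every smooth domain can be moved slightly, without changing its
conformal type, so that a version of both identities holds. The purpose
of this paper is to give a simpler proof of their theorem.

A smoothly bounded domain $\Om$ is an {\it area quadrature domain\/}
if, on the Bergman space of $\Om$, the functional
$h\mapsto\iint_\Om h\,dA$ is a finite linear combination of functionals
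$h\mapsto h^{(m)}(w)$ with $w\in\Om$. It is a {\it boundary arc length
quadrature domain\/} if the same is true of
$h\mapsto\int_{b\Om}h\,ds$ on the Hardy space. A {\it double quadrature
domain\/} has both properties.

Area quadrature domains were studied by Aharonov and Shapiro \cite{AS}
and, by way of the Schottky double, by Gustafsson \cite{G}. The arc
length theory goes back to Avci \cite{Av} and to Shapiro and Ullemar
\cite{SU}, and Gustafsson \cite{G2} proved a density theorem for it
using half-order differentials. Bell \cite{B2} showed how to approach
density through the kernel functions. For the uses of double quadrature
domains in potential theory, see \cite{BGS} and \cite{B3}.

Let $\Om$ be a bounded domain whose boundary consists of $n$ disjoint
$C^\infty$ Jordan curves. We write $A^\infty(\Om)$ for the Fr\'echet
space of holomorphic functions in $C^\infty(\Obar)$, and $K(z,w)$ and
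$S(z,w)$ for the Bergman and Szeg\H o kernels. The {\it Bergman span\/}
${\mathcal K}_a$ at a point $a\in\Om$ is the linear span of the
functions $(\dee/\dee\bar w)^mK(z,w)|_{w=a}$, $m\ge0$. The
{\it Szeg\H o span\/} ${\mathcal S}_a$ is formed in the same way from
$S$. In the terminology of \cite{BGS}, a biholomorphic map $f$ on $\Om$
with $f'\in{\mathcal K}_a$ is a {\it Bergman coordinate}, and one with
$\sqrt{f'}\in{\mathcal S}_a$ is a {\it Szeg\H o coordinate}. The
following is Theorem~1.4 of \cite{BGS}, in the one point form that the
proof given there also yields.

\begin{thm}
\label{main}
Let $\Om$ be a bounded domain bounded by $n$ disjoint $C^\infty$ Jordan
curves, and let $a\in\Om$. Every neighborhood of the identity map in
$A^\infty(\Om)$ contains a biholomorphic map $f$, with $f(a)=a$, such
that
$$f'\in{\mathcal K}_a\qquad\text{and}\qquad
f'=\sigma^2\ \text{ for some }\sigma\in{\mathcal S}_a.$$
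Thus $f$ is both a Bergman and a Szeg\H o coordinate. The image
$f(\Om)$, which is $C^\infty$ close to $\Om$, is a double quadrature
domain, and both of its quadrature identities involve only the
point~$a$.
\end{thm}

The proof in \cite{BGS} takes place on the double of $\Om$, which has
genus $p=n-1$. One cuts $\Om$ along $p$ arcs and builds $2p+1$ model
half-order differentials whose products have prescribed periods. These
are approximated on $\Obar$ and along the reflected cuts by means of a
Mergelyan theorem for the Szeg\H o and Garabedian kernels (see also
\cite{BG}). The implicit function theorem then removes the $2p$
periods, and the results of \cite{G} give the area identity. We know of
no other proof in the multiply connected case.

We too will arrive at $2p$ quadratic equations $Q(\sigma,\sigma)=0$,
but we will solve them exactly, without models or error terms. Suppose
that $\sigma_1,\dots,\sigma_{2p+1}$ are all close to $1$ and that
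$Q(\sigma_i,\sigma_k)=0$ for $i\ne k$. For
$\sigma=\sum t_k\sigma_k$, the equations are linear in the numbers
$t_k^2$, and there are more unknowns than equations. A good choice of
the signs of the $t_k$ then gives a solution close to $1$. Choosing
each $\sigma_k$ after its predecessors is a {\it linear\/} problem, and
it is solvable because the logarithm is not single valued around a
hole.

Several of the ingredients are borrowed. The reduction to quadratic
equations follows \cite{G2} and \cite{BGS}. Our pairs
$(\sigma,\sigma^*)$ are the half-order differentials of those papers in
planar notation, and the Szeg\H o projection is applied to functions
with one pole in \cite[\S5]{BGS} as well. Diagonalizing a system of
forms by choosing orthogonal vectors one at a time is a device of
Brauer \cite{Br}, and a similar device is used for polynomials on
infinite dimensional spaces in \cite{PZ}. What appears to be new is
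that the diagonalization can be done with all the vectors close to $1$,
so that it solves the approximation problem.

We derive the equations in \S\ref{sec2} and solve them in
\S\ref{sec3}, granting an approximation lemma that is proved in
\S\ref{sec4}. No result of \cite{BGS} is used.

\section{The equations for a double quadrature domain}
\label{sec2}

Fix $\Om$ and $a$ as in Theorem~\ref{main}. Let
$\gamma_1,\dots,\gamma_p$ be the inner boundary curves, where $p=n-1$
may be zero, and pick a point $z_j$ in the hole bounded by $\gamma_j$.
Let $T$ be the unit tangent function, so that $dz=T\,ds$ on $b\Om$. We
identify holomorphic functions with their boundary values.

We need three textbook facts (see \cite[Chapters 4, 9, and 15]{B1}).
First, the Szeg\H o projection $P$ maps $C^\infty(b\Om)$ continuously
onto $A^\infty(\Om)$. Second, every $\varphi\in C^\infty(b\Om)$ has the
orthogonal decomposition
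\begin{equation}
\label{decomp}
\varphi=P\varphi+\overline{T\tau},\qquad\text{where }
\tau=P(\overline{T\varphi}).
\end{equation}
Third, $A^\infty(\Om)$ is dense in the Bergman space and in the Hardy
space. Hence, by the reproducing property of the kernels, a function
$g\in A^\infty(\Om)$ lies in ${\mathcal K}_a$ exactly when its Bergman
inner product with $h\in A^\infty(\Om)$ is a fixed finite linear
combination of the numbers $h^{(m)}(a)$. The Hardy inner product
characterizes ${\mathcal S}_a$ in the same way.

Let $\M$ be the space of functions $(z-a)^{-m}h(z)$ with $m\ge0$ and
$h\in A^\infty(\Om)$. Let $\V$ be the space of those
$\sigma\in A^\infty(\Om)$ for which
$$\overline{T\sigma}=\sigma^*\quad\text{on }b\Om
\qquad\text{for some }\sigma^*\in\M.$$
The map $\sigma\mapsto\sigma^*$ is conjugate linear and one-to-one. On
the boundary,
\begin{equation}
\label{star}
\bar\sigma\,ds=\sigma^*\,dz\qquad\text{and}\qquad
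\overline{\sigma^2}\,d\bar z=(\sigma^*)^2\,dz.
\end{equation}
The first identity gives
$\int_{b\Om}h\bar\sigma\,ds=2\pi i\Res_a(h\sigma^*)$ for
$h\in A^\infty(\Om)$, and therefore $\V\subset{\mathcal S}_a$. Elements
of $\V$ are supplied by (\ref{decomp}):
\begin{equation}
\label{supply}
\text{if }R\in\M,\text{ then }\tau=P(\overline{TR})
\text{ is in }\V\text{ and }\tau^*=R-PR.
\end{equation}

Let $\ell_j$ be the branch of $\log\frac{z-z_j}{a-z_j}$ near $a$ that
vanishes at $a$. For $j=1,\dots,p$, define symmetric complex bilinear
forms on $\V$ by
\begin{align*}
A_j(\sigma,\tau)&=\int_{\gamma_j}\sigma\tau\,dz,\\
B_j(\sigma,\tau)&=\iint_\Om\frac{\sigma\tau}{\bar z-\bar z_j}\,dA
+\pi\,\overline{\Res_a(\ell_j\sigma^*\tau^*)},
\end{align*}
and collect them into a single form $Q=(A_1,\dots,A_p,B_1,\dots,B_p)$
with values in $\C^{2p}$.

\begin{lem}
\label{equations}
If $\sigma\in\V$ and $Q(\sigma,\sigma)=0$, then $\sigma^2$ has a
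primitive in $A^\infty(\Om)$ and $\sigma^2\in{\mathcal K}_a$.
\end{lem}

The primitive exists because the periods $A_j(\sigma,\sigma)$ vanish.
To see that $\sigma^2\in{\mathcal K}_a$, it is enough to show that
\begin{equation}
\label{area}
\iint_\Om h\,\overline{\sigma^2}\,dA
=-\pi\Res_a\left(H(\sigma^*)^2\right)
\qquad\text{for all }h\in A^\infty(\Om),
\end{equation}
where $H$ is the primitive of $h$ near $a$ with $H(a)=0$. Indeed, the
right side is a fixed finite combination of the $h^{(m)}(a)$. If $h$
has no periods, then $H$ extends to a function in $A^\infty(\Om)$, and
Stokes' theorem and (\ref{star}) give
$$-2i\iint_\Om h\,\overline{\sigma^2}\,dA
=\int_{b\Om}H\,\overline{\sigma^2}\,d\bar z
=\int_{b\Om}H(\sigma^*)^2\,dz
=2\pi i\Res_a\left(H(\sigma^*)^2\right).$$
If $h=1/(z-z_j)$, then (\ref{area}) is the conjugate of the equation
$B_j(\sigma,\sigma)=0$. Functions of these two kinds span
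$A^\infty(\Om)$, so the lemma is proved.

\section{Density of double quadrature domains}
\label{sec3}

Let $\|\cdot\|_m$ denote the norm of $C^m(\Obar)$. The approximation
lemma we need is the following.

\begin{lem}
\label{orthogonal}
Given $m\ge0$ and $\epsilon>0$, there are functions
$\sigma_1,\sigma_2,\dots$ in $\V$ such that $\|\sigma_k-1\|_m<\epsilon$
for all $k$ and $Q(\sigma_i,\sigma_k)=0$ whenever $i\ne k$.
\end{lem}

We postpone its proof to \S\ref{sec4} and first deduce
Theorem~\ref{main}. Put $N=2p+1$. The $N$ vectors
$Q(\sigma_k,\sigma_k)\in\C^{2p}$, $1\le k\le N$, are linearly
dependent. Taking square roots of the coefficients in a linear
relation, we get complex numbers $t_k$ with
$$\sum_{k=1}^N t_k^2\,Q(\sigma_k,\sigma_k)=0
\qquad\text{and}\qquad\max_k|t_k|=1.$$
The signs of the $t_k$ are still at our disposal. For any complex
numbers $x$ and $y$, one of $|x\pm y|^2$ is at least $|x|^2+|y|^2$. So
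we may choose the signs one at a time in such a way that $t=\sum t_k$
satisfies $|t|^2\ge\sum|t_k|^2\ge1$. Set
$$\sigma=\frac1t\sum_{k=1}^N t_k\sigma_k.$$
Since the cross terms vanish, $Q(\sigma,\sigma)=0$. Since
$\sigma-1=\sum(t_k/t)(\sigma_k-1)$, we also have
$\|\sigma-1\|_m<N\epsilon$.

By Lemma~\ref{equations}, there is an $f\in A^\infty(\Om)$ with
$f(a)=a$ and $f'=\sigma^2\in{\mathcal K}_a$, and we know that
$\sigma\in\V\subset{\mathcal S}_a$. Because $b\Om$ is smooth, there is
a constant $C$ such that any $z,w\in\Obar$ can be joined in $\Obar$ by
a path of length at most $C|z-w|$. Hence
$$|f(z)-f(w)-(z-w)|\le C\,\|\sigma^2-1\|_0\,|z-w|.$$
For small $\epsilon$, this shows that $f$ is one-to-one on $\Obar$ with
nonvanishing derivative, and that $\|f-z\|_{m+1}$ is as small as we
like. Since $m$ is arbitrary, $f$ can be placed in any neighborhood of
the identity.

Finally, $|f'|=|\sigma|^2$. For $h$ in the Bergman space and the Hardy
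space of $f(\Om)$, respectively, a change of variables therefore gives
\begin{align*}
\iint_{f(\Om)}h\,dA&=\iint_\Om f'\,(h\circ f)\,\overline{f'}\,dA,\\
\int_{bf(\Om)}h\,ds&=\int_{b\Om}\sigma\,(h\circ f)\,\bar\sigma\,ds.
\end{align*}
The functions $f'\,(h\circ f)$ and $\sigma\,(h\circ f)$ lie in the
corresponding spaces of $\Om$. As $f'\in{\mathcal K}_a$ and
$\sigma\in{\mathcal S}_a$, each right side is a fixed finite
combination of $h$ and its derivatives at $f(a)=a$. This proves
Theorem~\ref{main}, granting Lemma~\ref{orthogonal}.

\section{Proof of Lemma~\ref{orthogonal}}
\label{sec4}

The {\it Cauchy transform\/} of a continuous linear functional $v$ on
$C^\infty(b\Om)$ is the function $\hat v(w)=v\big((z-w)^{-1}\big)$,
where $v$ acts in the variable $z$. It is holomorphic off $b\Om$, and
near $a$
\begin{equation}
\label{taylor}
\hat v(w)=\sum_{\nu=0}^\infty v\big((z-a)^{-\nu-1}\big)\,(w-a)^\nu.
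\end{equation}

We will use the fact that {\it $\V$ is dense in $A^\infty(\Om)$}. This
is a form of Bell's density lemma \cite[Chapter~9]{B1}, and for
completeness we recall the standard duality argument. It suffices to
show that $\M$ is dense in $C^\infty(b\Om)$. Indeed, if $R\in\M$ tends
to $\overline{Th}$, where $h\in A^\infty(\Om)$, then the element
$P(\overline{TR})$ of $\V$ tends to $h$.

So suppose that $v$ annihilates $\M$. Then $\hat v=0$ outside $\Obar$,
and $\hat v=0$ in $\Om$ by (\ref{taylor}). The functional $v$ is
continuous in the norm of $C^r(b\Om)$ for some $r$. Any
$\varphi\in C^\infty(b\Om)$ has an extension $\Phi\in C_0^\infty(\C)$
such that $\dee\Phi/\dee\bar w=O(\operatorname{dist}(w,b\Om)^{r+2})$.
(Near $b\Om$, take
$\Phi(w)=\sum_{\nu=0}^{r+2}(D^\nu\varphi)(\zeta)(w-\zeta)^\nu/\nu!$,
where $D=\overline T\,d/ds$ and $\zeta$ is the boundary point nearest
to $w$. The $\bar w$ derivative of this sum telescopes.) The integral
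in the Cauchy--Pompeiu formula
$$\varphi(z)=\frac1\pi\iint_\C
\frac{\dee\Phi}{\dee\bar w}(w)\,\frac{dA(w)}{z-w},\qquad z\in b\Om,$$
then converges in $C^r(b\Om)$. We may apply $v$ under the integral
sign, and we get $v(\varphi)=0$. By the Hahn--Banach theorem, $\M$ is
dense.

We now choose the $\sigma_k$ by induction, subject to the additional
requirement that $\int_{\gamma_j}\sigma_k\,dz=0$ for all $j$. Suppose
that the $\sigma_i$ with $i<k$ have been chosen (there are none if
$k=1$). Let $\W$ be the space of all $\tau\in\V$ such that
$$\int_{\gamma_j}\tau\,dz=0,\quad A_j(\sigma_i,\tau)=0,\quad
B_j(\sigma_i,\tau)=0\qquad(1\le j\le p,\ \ i<k).$$
We must show that $1$ is in the closure of $\W$ in $A^\infty(\Om)$. By
the Hahn--Banach theorem, it is enough to show that $u(1)=0$ for every
continuous linear functional $u$ on $A^\infty(\Om)$ that vanishes
on~$\W$.

The space $\W$ is the common kernel of finitely many linear functionals
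on $\V$, so the restriction of $u$ to $\V$ is a linear combination of
them. That is,
\begin{equation}
\label{u}
u(\tau)=\sum_{j=1}^p\int_{\gamma_j}\alpha_j\tau\,dz
+\sum_{j=1}^pB_j(\rho_j,\tau)\qquad\text{for }\tau\in\V,
\end{equation}
where each $\alpha_j$ is a linear combination of $1$ and the
$\sigma_i$, and each $\rho_j$ is a linear combination of the
$\sigma_i$. We claim that all the $\rho_j$ are zero.

Consider the meromorphic germ $G=\sum_j\ell_j\rho_j^*$ at $a$. Apart
from the residues in the $B_j$, every term in (\ref{u}) is defined and
continuous on all of $A^\infty(\Om)$. Hence there is a continuous
linear functional $u_1$ on $A^\infty(\Om)$ with
$\Res_a(G\tau^*)=\overline{u_1(\tau)}$ for $\tau\in\V$. By
(\ref{supply}), it follows that
$$\Res_a(GR)=\overline{u_1\big(P(\overline{TR})\big)}+\Res_a(G\,PR)
\qquad\text{for }R\in\M.$$
The last term involves only finitely many derivatives of $PR$ at $a$.
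The right side therefore defines a continuous complex linear functional
$v(R)$ on $C^\infty(b\Om)$. Taking $R=(z-a)^{-\nu-1}$ and comparing
with (\ref{taylor}), we see that $G$ and $\hat v$ have the same Laurent
coefficients of order $\nu\ge0$ at $a$. So $G$ is the sum of $\hat v$
and a rational function, and it extends to a {\it single valued\/}
meromorphic function on $\Om$. But continuation along a loop in $\Om$
that winds once around $z_j$, and not around the other points $z_i$,
adds $2\pi i\rho_j^*$ to $G$. Hence $\rho_j^*=0$, and the claim is
proved.

Only the first sum in (\ref{u}) remains. It is continuous in $\tau$ and
$\V$ is dense, so it represents $u$ on all of $A^\infty(\Om)$. In
particular,
$$u(1)=\sum_{j=1}^p\int_{\gamma_j}\alpha_j\,dz=0,$$
because $1$ and the $\sigma_i$ have no periods. We may therefore choose
$\sigma_k\in\W$ with $\|\sigma_k-1\|_m<\epsilon$. This completes the
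induction, and with it the proofs of Lemma~\ref{orthogonal} and
Theorem~\ref{main}.

\end{document}
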